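\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, enumitem, fullpage, mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Dirac}{\mathcal{D}}
\newcommand{\curv}{\mathcal{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\scal}{scal}
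\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Lipschitz rigidity under a sharp capacity condition]{Lipschitz rigidity for scalar curvature on singular manifolds under a sharp capacity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Capacity, incomplete manifolds, Lipschitz maps, scalar curvature bound, spectral flow, twisted Dirac operator}
\subjclass{Primary: 53C23, 53C24; Secondary: 53C27, 58J30}

\begin{abstract}
We prove a Llarull-type rigidity theorem for possibly incomplete spin manifolds of any dimension $n\geq 3$ whose singularities have vanishing $p$-capacity for some $p>3-\frac2n$. The metric is not required to follow any model near the singularities, and the statement fails for $p=3-\frac2n$.

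The theorem contains the known results for cone-like singularities. It applies to isolated singularities of arbitrary shape under a volume bound, and to $L^\infty$-metrics on manifolds and polyhedra with an arbitrary closed singular set of Hausdorff dimension less than $n-3+\frac2n$. The proof combines a flux estimate for Dirac operators with potential and a Schr\"odinger-Lichnerowicz inequality whose weight depends on the spinor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

A lower bound for scalar curvature limits the size of a spin manifold. The basic sharp statement of this kind is due to Llarull. We write $\abs{df}$ and $\abs{\Lambda^2df}$ for pointwise operator norms and call a map $f$ \emph{area non-increasing} if $\abs{\Lambda^2df}\leq1$.

\begin{theorem}[{\cite[Theorem C]{Llarull}}]\label{LlarullThm}
Let $(M,g)$ be a closed connected Riemannian spin manifold of dimension $n\geq3$ with $\scal_g\geq n(n-1)$. Every smooth area non-increasing map of non-zero degree from $M$ to the round sphere $\sphere^n$ is an isometry.
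\end{theorem}

Listing \cite{Listing} replaced the two bounds by the scale invariant condition $\scal_g\geq n(n-1)\abs{\Lambda^2df}$. Lipschitz maps were treated by Cecchini, Hanke and Schick \cite{CHS} and by B\"ar \cite{Baer}. For distance non-increasing maps on closed smooth manifolds, the spin assumption was recently removed by Wang, Wang, Xie and Zhu \cite{WWXZ}. We keep it throughout.

This article is concerned with the question of which singularities the domain may have if the curvature bound is imposed on the regular part only. For cone-like singularities and Lipschitz maps, rigidity was proven by Cecchini, Hanke, Schick and Sch\"onlinner \cite{CHSS} in even dimensions and by Sch\"onlinner \cite{Schoenlinner} in odd dimensions. Iterated conical singularities appear in the work of Jovanovic and Wang \cite{JovanovicWang}. For $L^\infty$-metrics on closed manifolds, Chu, Lee and Zhu \cite{ChuLeeZhu} treated finite singular sets, and Wang and Xie \cite{WangXie} treated certain sets with a wrapping property. The strongest result for such metrics known to us is due to Wang, Wang and Xie \cite[Theorem 1.3]{WWX}. There the singular set is a finite Lipschitz embedded simplicial complex of dimension at most $n-3$, and the map is smooth on its complement.

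These results prescribe a local model for the metric or a structure for the singular set. We replace such assumptions by an intrinsic condition on the regular part. Unless stated otherwise, manifolds and Riemannian metrics are smooth, and manifolds have no boundary.

\begin{definition}\label{pComplete}
Let $1\leq p<\infty$. A Riemannian manifold $(N,g)$ is \emph{$p$-complete} if, for every compact $K\subset N$ and every $\varepsilon>0$, there is a function $\chi\in C_c^\infty(N,[0,1])$ with
\[
\chi\vert_K=1\qquad\text{and}\qquad \norm{(\abs{d\chi}-\varepsilon)_+}_{L^p(N)}<\varepsilon.
\]
\end{definition}

Thus $N$ is complete up to a set of vanishing $p$-capacity. Complete manifolds are $p$-complete, and so are $p$-parabolic manifolds, for which $\norm{d\chi}_{L^p}$ itself can be made small. By mollification, Lipschitz functions $\chi$ lead to the same notion, and it is invariant under bi-Lipschitz changes of $g$. Moreover, $p$-completeness implies $q$-completeness for $q<p$, because $(t-\varepsilon)_+^q\leq(\varepsilon/2)^{q-p}(t-\varepsilon')_+^p$ for $\varepsilon'\leq\varepsilon/2$.

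Let $N$ be oriented of dimension $n$ and let $f\colon N\to\sphere^n$ be continuous. The \emph{limit set} $L(f)\subset\sphere^n$ is the compact set of all limits of sequences $f(x_j)$ for which $x_j$ leaves every compact subset of $N$. Over the complement of $L(f)$ the map $f$ is proper, so the mapping degree $\deg(f,y)$ is defined and locally constant for $y\notin L(f)$. We say that $f$ has \emph{non-zero degree} if $\deg(f,y)\neq0$ for some $y\notin L(f)$. For cone-like singularities this agrees with the notion in \cite{CHSS,Schoenlinner}. We denote Hausdorff measures by $\Haus^k$.

\begin{maintheorem}
Let $(N,g)$ be a connected Riemannian spin manifold of dimension $n\geq3$ that is $p$-complete for some $p>3-\frac2n$. Let $f\colon N\to\sphere^n$ be a locally Lipschitz map of non-zero degree with
\begin{equation}\label{eq:MainHyp}
\scal_g\geq n(n-1)\abs{\Lambda^2df}\qquad\text{almost everywhere.}
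\end{equation}
Assume that one of the following conditions holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{CondA} The limit set satisfies $\Haus^1(L(f))=0$.
\item\label{CondB} The function $\abs{df}$ is essentially bounded and the inclusion $H^1_0(N)\hookrightarrow L^2(N)$ is compact.
\end{enumerate}

Then $\scal_g=n(n-1)\lambda$ for a constant $\lambda>0$, and $f$ is a smooth Riemannian isometry from $(N,\lambda g)$ onto $\sphere^n\setminus L(f)$. It extends to an isometry from the metric completion of $(N,\lambda g)$ onto $\sphere^n$. If $\scal_g\geq n(n-1)$ and $f$ is area non-increasing almost everywhere, then $\lambda=1$.
\end{maintheorem}

The range of $p$ is optimal in every dimension, under either condition (Example \ref{Sharpness}). The theorem also fails if neither \ref{CondA} nor \ref{CondB} is assumed (Example \ref{Torpedo}).

For isolated singularities, only a volume bound remains of the hypotheses.

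\begin{corollary}\label{CorIsolated}
Let $(N,g)$ be a connected Riemannian spin manifold of dimension $n\geq3$ with $\scal_g\geq n(n-1)$. Assume that its metric completion $\overline N$ is compact, that $\overline N\setminus N=\{x_1,\ldots,x_\ell\}$, and that for some $k>3-\frac2n$ and all $i$
\[
\vol_g(B_r(x_i)\cap N)=O(r^k)\qquad\text{as }r\to0.
\]
Let $f\colon\overline N\to\sphere^n$ be a continuous map whose restriction to $N$ is locally Lipschitz, area non-increasing almost everywhere and of non-zero degree.

Then $f\vert_N$ is a smooth Riemannian isometry onto $\sphere^n\setminus\{f(x_1),\ldots,f(x_\ell)\}$.
\end{corollary}

Cone-like singularities satisfy the volume bound with $k=n$. Hence Corollary \ref{CorIsolated} contains the Main Theorem of \cite{Schoenlinner} and its even-dimensional counterpart in \cite{CHSS}. It is false for $k=3-\frac2n$.

\begin{corollary}\label{CorHausdorff}
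Let $n\geq3$, and let $X$ be a closed Riemannian $n$-manifold or a finite $n$-dimensional simplicial complex with its standard piecewise flat metric. Let $S\subset X$ be closed and nowhere dense with
\[
\dim_{\Haus}S<n-3+\tfrac2n.
\]
Assume that $N=X\setminus S$ carries the structure of a connected Riemannian spin $n$-manifold $(N,g)$ with $\scal_g\geq n(n-1)$, such that the identity $(N,g)\to X\setminus S$ is locally bi-Lipschitz with a uniform constant. Let $f\colon X\to\sphere^n$ be a Lipschitz map whose restriction to $(N,g)$ is area non-increasing almost everywhere and of non-zero degree.

Then $f\vert_N$ is a smooth Riemannian isometry onto $\sphere^n\setminus f(S)$, and the metric completion of $(N,g)$ is the round sphere. If $X$ is a closed Riemannian manifold, then $f\colon X\to\sphere^n$ is a bi-Lipschitz homeomorphism.
\end{corollary}

Compared with \cite[Theorem 1.3]{WWX}, the set $S$ needs no structure and may have dimension larger than $n-3$. Furthermore, $X$ need not be a manifold, only the regular part has to be spin, and $f$ is merely Lipschitz. We do not claim that the dimension bound is optimal within the class of $L^\infty$-metrics. For complete non-compact $N$, the Main Theorem recovers the results of Zhang \cite{Zhang} and of Li, Su, Wang and Zhang \cite{LSWZ} on maps that are locally constant at infinity.

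The number $3-\frac2n$ has appeared before in obstructions to positive scalar curvature. Bi and Zhu \cite[Theorem D]{BiZhu} obtain such an obstruction, without a spin assumption, for enlargeable spaces that are Ahlfors regular, support a Poincar\'e inequality and have a singular set of Assouad codimension greater than $3-\frac2n$. They also propose this number as the natural threshold. For $L^\infty$-metrics on tori, general singular sets of small Hausdorff dimension are treated in \cite{WWX} under a condition on the fundamental group. Both articles blow up the metric conformally along the singular set, which relies on potential theory that is not available under our hypotheses.

We leave the metric unchanged. Given a cutoff function $\chi$, we solve a Dirac equation whose potential contains the term $\abs{d\chi}$. Integration by parts bounds $\int\abs{d\chi}\abs{\psi}^2$ for the solution $\psi$, independently of $\chi$. We then test the Schr\"odinger-Lichnerowicz formula with a section of size $\abs{\psi}^{1-\theta}$ instead of $\psi$. The cutoff error becomes $\int\abs{d\chi}^2\abs{\psi}^{2-\theta}$, and by H\"older's inequality it is small once $d\chi$ is small in $L^{1+2/\theta}$. The refined Kato inequality allows every $\theta<\frac n{n-1}$, which corresponds to $p>3-\frac2n$.

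Section \ref{sec:Closed} provides the solutions of the Dirac equation, and Section \ref{sec:pComplete} contains the estimate just described. In Section \ref{sec:Parallel} we pass to a limit and obtain a parallel twisted spinor. The Main Theorem, the corollaries and the examples are the subject of Section \ref{sec:Proof}.


\section{Dirac operators with potential on closed manifolds}\label{sec:Closed}

\subsection{Twisted Dirac operators}

We refer to \cite{LawsonMichelsohn} for the standard facts of spin geometry. Let $\Sigma\to\sphere^n$ be the complex spinor bundle, with spinor connection $\nabla^\Sigma$ and Clifford multiplication $c$. As in \cite{Baer,LiSuWang}, we consider the metric connections
\[
\nabla^s_X:=\nabla^\Sigma_X+\left(s-\tfrac12\right)c(X),\qquad s\in[0,1].
\]
The curvature of $\nabla^\Sigma$ is $-\frac14[c(X),c(Y)]$, so that of $\nabla^s$ is
\begin{equation}\label{eq:CurvSphere}
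R^s(X,Y)=-s(1-s)[c(X),c(Y)].
\end{equation}
In particular, $\nabla^0$ and $\nabla^1$ are flat. We define a bundle $E=E'\oplus E''$ with a family of connections preserving the splitting by
\[
(E,\nabla^{E,s}):=\begin{cases}
(\Sigma^+\oplus\Sigma^-,\nabla^{1/2})&\text{if $n$ is even,}\\
(\Sigma\oplus\Sigma,\nabla^s\oplus\nabla^0)&\text{if $n$ is odd.}
\end{cases}
\]
A $\nabla^0$-parallel unitary frame of $\Sigma$ identifies $E$ with $\sphere^n\times\C^m$. We write $\nabla^{E,s}=d+\omega_s$.

Let $M$ be a Riemannian spin $n$-manifold with spinor bundle $\Sigma M$ and let $F\colon M\to\sphere^n$ be locally Lipschitz. On the smooth bundle $\Sigma M\otimes\C^m$ we have the metric connection
\[
\nabla^{F,s}:=\nabla^{\Sigma M}\otimes\id+\id\otimes F^*\omega_s
\]
with locally bounded coefficients. Its Dirac operator $\Dirac_{F,s}=\sum_ie_i\cdot\nabla^{F,s}_{e_i}$ differs from the operator $\Dirac$ twisted with the trivial connection by an endomorphism of norm at most $C(n)\abs{dF}$. We put
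\[
\curv_{F,s}:=\tfrac14\scal+\sum_{i<j}e_ie_j\otimes R^{E,s}(dF(e_i),dF(e_j)).
\]
At a point where $F$ is differentiable, choose orthonormal bases $(e_i)$ and $(\bar e_i)$ with $dF(e_i)=\mu_i\bar e_i$ and $\mu_i\geq0$. By \eqref{eq:CurvSphere}, the summand with indices $i,j$ has norm at most $\frac12\mu_i\mu_j$. This gives Llarull's estimate
\begin{equation}\label{eq:Llarull}
\curv_{F,s}\geq\tfrac14\left(\scal-n(n-1)\abs{\Lambda^2dF}\right).
\end{equation}

Now let $M$ be closed. Mollifying $F$ in $\R^{n+1}$ and projecting to $\sphere^n$, we obtain smooth maps $F_i$ such that
\begin{equation}\label{eq:Approx}
F_i\to F\text{ uniformly},\qquad dF_i\to dF\text{ almost everywhere},\qquad\sup_i\norm{dF_i}_{L^\infty}<\infty.
\end{equation}
By dominated convergence, the Schr\"odinger-Lichnerowicz formula passes from $F_i$ to $F$ (compare \cite{CHS}). That is, for all $\psi,\xi\in H^1(M,\Sigma M\otimes\C^m)$,
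\begin{equation}\label{eq:SL}
\int_M\ip{\Dirac_{F,s}\psi}{\Dirac_{F,s}\xi}=\int_M\ip{\nabla^{F,s}\psi}{\nabla^{F,s}\xi}+\int_M\ip{\curv_{F,s}\psi}{\xi}.
\end{equation}

Write $\Dirac_{F,s}=\Dirac'_{F,s}\oplus\Dirac''_{F,s}$ according to $E=E'\oplus E''$. Index theory enters only through the following known computation. See \cite{Llarull} for the first part and \cite{LiSuWang} or \cite[Section 5.2]{Baer} for the second.

\begin{theorem}\label{IndexFacts}
Let $M$ be a closed connected Riemannian spin $n$-manifold and let $F\colon M\to\sphere^n$ be smooth.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n$ is even, the indices with respect to the chirality grading of $\Sigma M$ satisfy $\ind\Dirac'_{F,s}-\ind\Dirac''_{F,s}=\pm2\deg(F)$.
\item If $n$ is odd, the path $[0,1]\ni s\mapsto\Dirac'_{F,s}$ has spectral flow $\pm\deg(F)$.
\end{enumerate}
\end{theorem}

\subsection{Solutions and their flux}

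The potentials below are of the Callias type used in \cite{Zhang,CecchiniZeidler} and, in odd dimensions, in \cite{LSWZ,Shi}. We never differentiate their coefficient $h$, so it may be merely bounded.

\begin{proposition}\label{Existence}
Let $B\subset\sphere^n$ be an open ball of radius less than $\frac\pi2$. There are a smooth family $(J_s)_{s\in[0,1]}$ of skew-Hermitian endomorphisms of $E$, unitary over $\sphere^n\setminus B$, and a constant $A>0$ with the following property.

Let $M$ be a closed connected Riemannian spin $n$-manifold, let $F\colon M\to\sphere^n$ be a Lipschitz map of non-zero degree and let $h\in L^\infty(M,\R)$. Then there are $s\in[0,1]$ and a non-zero $\psi\in H^1(M,\Sigma M\otimes\C^m)$ such that, with $J:=\id\otimes(J_s\circ F)$,
\begin{equation}\label{eq:Potential}
\Dirac_{F,s}\psi=hJ\psi
\end{equation}
and
\begin{equation}\label{eq:Flux}
2\int_Mh\abs{J\psi}^2\leq A\int_M\abs{dF}\abs{\psi}^2.
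\end{equation}
\end{proposition}

\begin{proof}
We first choose a smooth family of homomorphisms $V_s\colon E'\to E''$ that are unitary over $\sphere^n\setminus B$. If $n$ is even, we take any such homomorphism, independent of $s$. It exists because $\sphere^n\setminus B$ is contractible.

If $n$ is odd, there is a unitary automorphism $\Theta$ of $\Sigma$ with $\nabla^1=\Theta^{-1}\circ\nabla^0\circ\Theta$, because both connections are flat and $\sphere^n$ is simply connected. Over a ball slightly larger than $\sphere^n\setminus B$, we join $\id$ to $\Theta$ by a smooth path of unitary automorphisms. Multiplying this path with a fixed cutoff function gives a family $V_s$ with $V_1=V_0\Theta$.

In both cases, set
\[
J_s:=\begin{pmatrix}0&-V_s^*\\V_s&0\end{pmatrix},\qquad
\mathcal B_{s,\tau}:=\begin{pmatrix}\Dirac'_{F,s}&\tau h\,V_s^*\circ F\\ \tau h\,V_s\circ F&-\Dirac''_{F,s}\end{pmatrix},\qquad(s,\tau)\in[0,1]^2.
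\]
Equation \eqref{eq:Potential} is equivalent to $\mathcal B_{s,1}\psi=0$. The operators $\mathcal B_{s,\tau}$ are bounded self-adjoint perturbations of a fixed self-adjoint elliptic operator with domain $H^1$, and the perturbation is norm continuous in $(s,\tau)$.

Suppose that $F$ is smooth. If $n$ is even, let $\Gamma$ be the chirality operator of $\Sigma M$. Then $\mathcal B_{s,\tau}$ is odd for the grading $\Gamma\oplus(-\Gamma)$. Its index does not depend on $\tau$ and equals $\pm2\deg(F)\neq0$ by Theorem \ref{IndexFacts}. Hence $\mathcal B_{s,1}$ has a kernel.

If $n$ is odd, then $\mathcal B_{1,\tau}$ is conjugate to $\mathcal B_{0,\tau}$ by the unitary operator $(\Theta\circ F)\oplus\id$, for every $\tau$. The two paths $\tau\mapsto\mathcal B_{0,\tau}$ and $\tau\mapsto\mathcal B_{1,\tau}$ therefore have the same spectral flow. By homotopy invariance, so do $s\mapsto\mathcal B_{s,1}$ and $s\mapsto\mathcal B_{s,0}$. Since $\Dirac''_{F,s}$ is independent of $s$, this spectral flow is $\pm\deg(F)\neq0$. Hence $\mathcal B_{s,1}$ has a kernel for some $s$.

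If $F$ is only Lipschitz, take $F_i$ as in \eqref{eq:Approx} and corresponding solutions $(s_i,\psi_i)$ with $\norm{\psi_i}_{L^2}=1$. Then $\Dirac\psi_i$ is bounded in $L^2$, so $\psi_i$ is bounded in $H^1$. Along a subsequence, $s_i\to s$ and $\psi_i\to\psi$ weakly in $H^1$ and strongly in $L^2$. The zeroth order coefficients converge boundedly almost everywhere. Thus $\psi$ is a non-zero solution of \eqref{eq:Potential}.

It remains to prove \eqref{eq:Flux}. We have $J\psi\in H^1$ and $\Dirac_{F,s}(J\psi)=J\Dirac_{F,s}\psi+P\psi$, where $P=\sum_ie_i\otimes\nabla^{E,s}_{dF(e_i)}J_s$. Choose $A>0$, depending only on the family $J_s$, such that $\abs P\leq A\abs{dF}$. As $\Dirac_{F,s}$ is symmetric and $J$ is skew-Hermitian,
\[
\int_Mh\abs{J\psi}^2=\int_M\ip{\Dirac_{F,s}\psi}{J\psi}=\int_M\ip{\psi}{J\Dirac_{F,s}\psi+P\psi}=-\int_Mh\abs{J\psi}^2+\int_M\ip{\psi}{P\psi}.\qedhere
\]
\end{proof}


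\section{Dirac operator on \texorpdfstring{$p$}{p}-complete manifolds}\label{sec:pComplete}

\subsection{Two estimates}

It is well known that $\abs\psi^{(n-2)/(n-1)}$ is subharmonic if $\psi$ is a harmonic spinor and $\scal\geq0$. This rests on the refined Kato inequality, see \cite{CGH}. The next lemma is an integrated version for arbitrary sections.

\begin{lemma}\label{WeightedSL}
Let $0<\theta<\frac n{n-1}$. There are constants $c_0,C_1>0$, depending only on $n$ and $\theta$, such that the following holds. Let $M$ be a closed Riemannian spin $n$-manifold, let $F\colon M\to\sphere^n$ be Lipschitz, and let $s\in[0,1]$, $\chi\in C^\infty(M,[0,1])$ and $\psi\in H^1(M,\Sigma M\otimes\C^m)$. Put
\[
w:=(1+\abs\psi^2)^{-\theta/2},\qquad\varphi:=\chi w^{1/2}\psi.
\]
Then $\varphi\in H^1$ and
\[
c_0\int_M\abs{\nabla^{F,s}\varphi}^2+\int_M\ip{\curv_{F,s}\varphi}{\varphi}\leq C_1\int_Mw\left(\chi^2\abs{\Dirac_{F,s}\psi}^2+\abs{d\chi}^2\abs\psi^2\right).
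\]
\end{lemma}

\begin{proof}
We abbreviate $\nabla=\nabla^{F,s}$ and $D=\Dirac_{F,s}$, and set $\kappa:=\sqrt{(n-1)/n}$. For every orthonormal basis $(e_i)$ we have
\[
e_1\cdot\nabla_{e_1}\psi=\tfrac1nD\psi+\sum_{i=1}^n\left(\delta_{1i}-\tfrac1n\right)e_i\cdot\nabla_{e_i}\psi,\qquad\sum_{i=1}^n\left(\delta_{1i}-\tfrac1n\right)^2=\kappa^2.
\]
Hence $\abs{\nabla_{e_1}\psi}\leq\kappa\abs{\nabla\psi}+\abs{D\psi}$. The one-form $\alpha:=\re\ip{\nabla\psi}{\psi}$ therefore satisfies
\[
\abs\alpha\leq\abs\psi\abs{\nabla\psi},\qquad\abs\alpha\leq\abs\psi\left(\kappa\abs{\nabla\psi}+\abs{D\psi}\right),\qquad dw=-\frac{\theta w\,\alpha}{1+\abs\psi^2}.
\]
For $r\geq0$, the map $v\mapsto(1+\abs v^2)^{-r}v$ is smooth with bounded derivative. Thus $\varphi$ and $\xi:=\chi^2w\psi$ belong to $H^1$. Put
\[
a:=\chi w^{1/2}\abs{\nabla\psi},\qquad b:=w^{1/2}\left(\chi\abs{D\psi}+\abs{d\chi}\abs\psi\right).
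\]
Almost everywhere, we obtain
\begin{align*}
\re\ip{\nabla\psi}{\nabla\xi}&=\chi^2w\left(\abs{\nabla\psi}^2-\frac{\theta\abs\alpha^2}{1+\abs\psi^2}\right)+2\chi w\ip{d\chi}{\alpha}\geq a^2-\theta(\kappa a+b)^2-2ab,\\
\abs{\ip{D\psi}{D\xi}}&\leq\abs{D\psi}\left(\chi^2w\abs{D\psi}+2\chi w\abs{d\chi}\abs\psi+\theta\chi^2w\abs{\nabla\psi}\right)\leq b^2+\theta ab.
\end{align*}
Furthermore, $\ip{\curv_{F,s}\psi}{\xi}=\ip{\curv_{F,s}\varphi}{\varphi}$. Since $\theta<2$, formula \eqref{eq:SL} yields
\[
(1-\theta\kappa^2)\int_Ma^2+\int_M\ip{\curv_{F,s}\varphi}{\varphi}\leq\int_M(8ab+3b^2).
\]
By assumption, $\nu:=1-\theta\kappa^2$ is positive. We have $8ab\leq\frac\nu2a^2+\frac{32}\nu b^2$ and $\abs{\nabla\varphi}^2\leq(2a+b)^2\leq8a^2+2b^2$. The claim follows with $c_0=\nu/16$.
\end{proof}

We also need a standard interior estimate with an exponent that may be smaller than $1$.

\begin{lemma}\label{Interior}
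Let $N$ be a Riemannian spin manifold of dimension $n\geq3$ and let $K,K'\subset N$ be compact with $K\subset\operatorname{int}K'$. For $0<\beta<2$ and $\Lambda>0$, there is a constant $C$ such that
\[
\norm\psi_{L^2(K)}\leq C\left(\int_{K'}\abs\psi^\beta\right)^{1/\beta}
\]
for every $H^1$-section $\psi$ of $\Sigma N\otimes\C^m$ defined near $K'$ that satisfies $\abs{\Dirac\psi}\leq\Lambda\abs\psi$ almost everywhere on $\operatorname{int}K'$.
\end{lemma}

\begin{proof}
Put $q:=\frac{2n}{n-2}$, define $\tau\in(0,1)$ by $\frac12=\frac\tau q+\frac{1-\tau}\beta$, and let $k:=\frac1{1-\tau}>1$. Choose $\eta\in C_c^\infty(\operatorname{int}K',[0,1])$ with $\eta\vert_K=1$. The Sobolev inequality and the elliptic estimate for sections supported in $K'$ give
\[
\norm{\eta^k\psi}_{L^q}\leq C'\left(\norm{\Dirac(\eta^k\psi)}_{L^2}+\norm{\eta^k\psi}_{L^2}\right)\leq C''\norm{\eta^{k-1}\psi}_{L^2}.
\]
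As $\eta^{k-1}\abs\psi=(\eta^k\abs\psi)^\tau\abs\psi^{1-\tau}$, H\"older's inequality implies
\[
\norm{\eta^{k-1}\psi}_{L^2}\leq\left(C''\norm{\eta^{k-1}\psi}_{L^2}\right)^\tau\left(\int_{K'}\abs\psi^\beta\right)^{(1-\tau)/\beta}.
\]
Rearranging proves the lemma.
\end{proof}

\subsection{Compactly supported spinors of small energy}

\begin{setup}\label{GeomSetup}
Let
\begin{itemize}
\item $n\geq3$ and $3-\frac2n<p<3$,
\item $(N,g)$ be a connected $p$-complete Riemannian spin $n$-manifold,
\item $K_0\subset N$ be a compact set with non-empty interior,
\item $B\subset\sphere^n$ be an open ball with center $y$ and radius less than $\frac\pi2$.
\end{itemize}
\end{setup}

Every compact set $K'\subset N$ lies, together with $K_0$, in a compact connected smooth domain. The Poincar\'e inequality of that domain provides a constant $P(K')$ such that
\begin{equation}\label{eq:Poincare}
\int_{K'}u^2\leq P(K')\left(\int_N\abs{du}^2+\int_{K_0}u^2\right)\qquad\text{for all }u\in H^1_{\rm loc}(N,\R).
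\end{equation}
We will apply this to $u=\abs\varphi$, using that $\abs{d\abs\varphi}\leq\abs{\nabla\varphi}$ for every metric connection.

The next proposition is the central step of the article. It involves no curvature assumption.

\begin{proposition}\label{KeyProp}
In Setup \ref{GeomSetup}, there are constants $c_0,C_0>0$, depending only on $n$, $p$ and $B$, with the following property. Let $F\colon N\to\sphere^n$ be locally Lipschitz with $\overline B\cap L(F)=\emptyset$ and $\deg(F,y)\neq0$. Let $K\subset N$ be a compact set containing $F^{-1}(\overline B)$ and let $\delta>0$.

Then there are $s\in[0,1]$ and a compactly supported $H^1$-section $\varphi$ of $\Sigma N\otimes\C^m$ with
\begin{equation}\label{eq:Normalization}
\int_N\abs{\nabla^{F,s}\varphi}^2+\int_{K_0}\abs\varphi^2=1
\end{equation}
and
\begin{equation}\label{eq:Key}
c_0\int_N\abs{\nabla^{F,s}\varphi}^2+\int_N\ip{\curv_{F,s}\varphi}{\varphi}\leq C_0\int_{N\setminus K}\abs{dF}^2\abs\varphi^2+\delta.
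\end{equation}
\end{proposition}

\begin{proof}
Put $\theta:=\frac2{p-1}$. The assumption on $p$ means that $1<\theta<\frac n{n-1}$. Let $c_0,C_1$ be as in Lemma \ref{WeightedSL} and let $J_s,A$ be as in Proposition \ref{Existence}. Fix a compact set $K'$ with $K\subset\operatorname{int}K'$.

For $\varepsilon>0$, choose $\chi$ as in Definition \ref{pComplete} with $\chi\vert_{K'}=1$. Where $\abs{d\chi}>2\varepsilon$, we have $\abs{d\chi}\leq2(\abs{d\chi}-\varepsilon)$, and so
\begin{equation}\label{eq:ChiSmall}
\int_{\{\abs{d\chi}>2\varepsilon\}}\abs{d\chi}^p\leq(2\varepsilon)^p.
\end{equation}

\emph{Step 1: A solution on a closed manifold.}
If $N$ is compact, put $M:=N$. Otherwise, let $\Omega\subset N$ be a compact connected smooth domain with $\supp\chi\subset\operatorname{int}\Omega$, and let $M$ be its double. We extend the spin structure and the metric from $\Omega$ to $M$, and we extend $\chi$ by zero.

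The boundary $\partial\Omega$ is mapped by $F$ to $\sphere^n\setminus B$, which is bi-Lipschitz to a closed Euclidean ball. Hence $F\vert_\Omega$ extends to a Lipschitz map $M\to\sphere^n$ that sends $M\setminus\Omega$ to $\sphere^n\setminus B$. We denote this extension by $F$ as well. It maps $M\setminus K$ to $\sphere^n\setminus B$, and its degree is the original $\deg(F,y)\neq0$.

We apply Proposition \ref{Existence} with
\[
h:=\abs{d\chi}+A\abs{dF}\,\one_{M\setminus K}
\]
and obtain $s$ and $\psi\neq0$. The function $h$ vanishes on $K$, and $J$ is unitary on $M\setminus K$. Therefore $\abs{\Dirac_{F,s}\psi}=h\abs\psi$, and \eqref{eq:Flux} becomes
\begin{equation}\label{eq:FluxApplied}
2\int_M\abs{d\chi}\abs\psi^2+A\int_{M\setminus K}\abs{dF}\abs\psi^2\leq A\int_K\abs{dF}\abs\psi^2.
\end{equation}

\emph{Step 2: Normalization.}
The section $\psi$ does not vanish almost everywhere on $K'$. Indeed, if it did, then \eqref{eq:FluxApplied} would give $\abs{d\chi}\psi=0$ and $\abs{dF}\psi=0$ almost everywhere on $M$. Then $\Dirac\psi=0$, so $\psi$ would be a tuple of smooth harmonic spinors vanishing on an open set. This contradicts unique continuation on the connected manifold $M$.

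The function $t\mapsto t^2(1+t^2)^{-\theta/2}$ increases from $0$ to $\infty$ on $[0,\infty)$. After multiplying $\psi$ with a positive constant, we may thus assume that
\[
\int_{K'}w\abs\psi^2=1,\qquad\text{where }w:=(1+\abs\psi^2)^{-\theta/2}.
\]
Distinguishing between $\abs\psi\leq1$ and $\abs\psi>1$, we get $\int_{K'}\abs\psi^{2-\theta}\leq\vol(K')+2$.

On $\operatorname{int}K'$ we have $d\chi=0$. Hence $\abs{\Dirac\psi}\leq\Lambda\abs\psi$ there, with $\Lambda$ depending only on $n$, $A$ and $\norm{dF}_{L^\infty(K')}$. Lemma \ref{Interior} with $\beta=2-\theta$ bounds the right hand side of \eqref{eq:FluxApplied}. We conclude that
\begin{equation}\label{eq:FluxBound}
\int_M\abs{d\chi}\abs\psi^2\leq Q,
\end{equation}
where $Q$ does not depend on $\varepsilon$, $\chi$, $M$ or $s$.

\emph{Step 3: The cutoff error.}
We use $w\leq1$ where $\abs{d\chi}\leq2\varepsilon$. Elsewhere we use
\[
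w\abs{d\chi}^2\abs\psi^2\leq\abs{d\chi}^2\abs\psi^{2-\theta}=\left(\abs{d\chi}\abs\psi^2\right)^{1-\theta/2}\left(\abs{d\chi}^p\right)^{\theta/2},
\]
which holds because $(p-1)\theta=2$. H\"older's inequality, \eqref{eq:ChiSmall} and \eqref{eq:FluxBound} yield
\[
\int_Mw\abs{d\chi}^2\abs\psi^2\leq2\varepsilon Q+Q^{1-\theta/2}(2\varepsilon)^{p\theta/2}=:e(\varepsilon),
\]
and $e(\varepsilon)\to0$ as $\varepsilon\to0$.

\emph{Step 4: Conclusion.}
The section $\varphi:=\chi w^{1/2}\psi$ is supported in $\supp\chi$, so we can regard it as a compactly supported section over $N$. By the choice of $h$,
\[
w\chi^2\abs{\Dirac_{F,s}\psi}^2\leq2w\abs{d\chi}^2\abs\psi^2+2A^2\abs{dF}^2\abs\varphi^2\,\one_{N\setminus K}.
\]
With $C_0:=2A^2C_1$, Lemma \ref{WeightedSL} gives
\[
c_0\int_N\abs{\nabla^{F,s}\varphi}^2+\int_N\ip{\curv_{F,s}\varphi}{\varphi}\leq C_0\int_{N\setminus K}\abs{dF}^2\abs\varphi^2+3C_1e(\varepsilon).
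\]
Since $\int_{K'}\abs\varphi^2=1$, the left hand side of \eqref{eq:Normalization} is at least $1/P(K')$ by \eqref{eq:Poincare}. We rescale $\varphi$ so that \eqref{eq:Normalization} holds. The error term is then at most $3C_1P(K')e(\varepsilon)$, which is less than $\delta$ for small $\varepsilon$.
\end{proof}


\section{Parallel twisted spinors}\label{sec:Parallel}

\subsection{Deformation of the comparison map}

Under condition \ref{CondA}, we make the comparison map locally constant outside a compact set. This may violate \eqref{eq:MainHyp} slightly. The next lemma confines the violation to a compact set that stays fixed during the deformation.

\begin{lemma}\label{Collapse}
Let $L\subset\sphere^n$ be compact with $\Haus^1(L)=0$. There are an open neighborhood $U$ of $L$ and smooth maps $\Phi_j\colon\sphere^n\to\sphere^n$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi_j\to\id$ uniformly and $\limsup_j\norm{d\Phi_j}_{L^\infty}\leq1$,
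\item $\abs{d\Phi_j}\leq1$ on $U$ for all $j$,
\item each $d\Phi_j$ vanishes on some neighborhood of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of $v\in\sphere^n$ whose equator $v^\perp\cap\sphere^n$ meets a given set of diameter $d$ has measure at most $C(n)d$. Since $\Haus^1(L)=0$, some equator misses $L$. Let $z=\ip v\cdot$ be the corresponding height function, and choose $a\in(0,1)$ with $L\subset U:=\{\abs z>a\}$.

Let $\Psi_t$ be the gradient flow of a smooth function on $\sphere^n$ that equals $\abs z$ on $U$. For $t\geq0$ it maps $U$ to itself. On $U$, the Hessian of $\abs z$ is $-\abs z\,g_{\sphere^n}\leq-a\,g_{\sphere^n}$. Therefore $\abs{d\Psi_t}\leq e^{-at}$ on $U$. Moreover, $\Psi_t\to\id$ in $C^1$ as $t\to0$.

Fix $t>0$. The union $Z\subset\R$ of the $n+1$ coordinate projections of $\Psi_t(L)\subset\R^{n+1}$ is a compact null set. Hence there are smooth functions $q\colon\R\to\R$, uniformly as close to the identity as we like, with $0\leq q'\leq1$ and $q'=0$ near $Z$. The map
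\[
G_t(x):=(q(x_1),\ldots,q(x_{n+1}))
\]
is $1$-Lipschitz and locally constant near $\Psi_t(L)$. We choose $q$ such that $\abs{G_t(x)-x}\leq1-e^{-at}$ on $\sphere^n$. Then $\abs{G_t}\geq e^{-at}$ on $\sphere^n$, so the differential of $G_t/\abs{G_t}\colon\sphere^n\to\sphere^n$ has norm at most $e^{at}$. The maps $\Phi_j:=(G_t/\abs{G_t})\circ\Psi_t$ with $t=1/j$ have the required properties.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{ParallelSpinor}
Under the assumptions of the Main Theorem, there are $t\in[0,1]$ and a non-zero $H^1_{\rm loc}$-section of $\Sigma N\otimes f^*\Sigma$ that is parallel for the connection induced by $\nabla^{\Sigma N}$ and $f^*\nabla^t$.
\end{proposition}

\begin{proof}
After decreasing $p$, we may assume that $p<3$. Choose $y\notin L(f)$ with $\deg(f,y)\neq0$ and $0<r<\frac\pi4$ with $\overline{B_{2r}(y)}\cap L(f)=\emptyset$. Put $B:=B_r(y)$.

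We claim that there are a compact set $K_0$ with non-empty interior, maps $f_j\to f$ converging uniformly with $\abs{df_j}\leq2\abs{df}$, numbers $s_j\in[0,1]$ and compactly supported $H^1$-sections $\varphi_j$ such that
\begin{equation}\label{eq:AlmostParallel}
\int_N\abs{\nabla^{f_j,s_j}\varphi_j}^2\to0,\qquad\int_{K_0}\abs{\varphi_j}^2\to1.
\end{equation}

Assume \ref{CondA}. Apply Lemma \ref{Collapse} to $L(f)$ and put $f_j:=\Phi_j\circ f$. We only consider $j$ so large that $\abs{d\Phi_j}\leq2$ and $\Phi_j$ moves points by less than $r$. Then $L(f_j)=\Phi_j(L(f))$ misses $\overline B$. During the homotopy from $f$ to $f_j$ along shortest geodesics, the preimage of $\overline B$ stays in the compact set $f^{-1}(\overline{B_{2r}(y)})$. Thus $\deg(f_j,y)=\deg(f,y)$.

Let $K_0$ contain the compact set $f^{-1}(\sphere^n\setminus U)$. Outside $K_0$ we have $\abs{\Lambda^2df_j}\leq\abs{\Lambda^2df}$, and $\abs{df}$ is bounded on $K_0$. By \eqref{eq:MainHyp}, \eqref{eq:Llarull} and Lemma \ref{Collapse}(i), there are positive numbers $\varepsilon_j\to0$ with
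\[
\curv_{f_j,s}\geq-\varepsilon_j\one_{K_0}\qquad\text{for all }s\in[0,1].
\]
Now apply Proposition \ref{KeyProp} with $F=f_j$, $\delta=1/j$ and a compact set $K$ containing $f_j^{-1}(\overline B)$ and $f^{-1}(\supp d\Phi_j)$. The latter set is compact by Lemma \ref{Collapse}(iii). The integral on the right hand side of \eqref{eq:Key} vanishes, so
\[
c_0\int_N\abs{\nabla^{f_j,s_j}\varphi_j}^2\leq\varepsilon_j+\tfrac1j.
\]
Together with \eqref{eq:Normalization}, this gives \eqref{eq:AlmostParallel}.

Assume \ref{CondB}. Let $(K_j)_{j\geq0}$ be an exhaustion of $N$ by compact sets with non-empty interior that contain $f^{-1}(\overline B)$. The unit ball of $H^1_0(N)$ is relatively compact in $L^2(N)$. Hence there are numbers $\tau_j\to0$ with
\[
\int_{N\setminus K_j}u^2\leq\tau_j\norm u_{H^1}^2\qquad\text{for all }u\in H^1_0(N).
\]
We may assume that $\tau_0\leq\frac12$. It follows that $\norm u_{H^1}^2\leq2\left(\int_N\abs{du}^2+\int_{K_0}u^2\right)$. Put $f_j:=f$ and apply Proposition \ref{KeyProp} with $F=f$, $K=K_j$ and $\delta=1/j$. Since $\curv_{f,s}\geq0$, we obtain
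\[
c_0\int_N\abs{\nabla^{f,s_j}\varphi_j}^2\leq2C_0\norm{df}_{L^\infty}^2\tau_j+\tfrac1j.
\]
This proves the claim in the second case.

The forms $f_j^*\omega_{s_j}$ are locally uniformly bounded. By \eqref{eq:Poincare} and \eqref{eq:AlmostParallel}, the sequence $\varphi_j$ is therefore bounded in $H^1_{\rm loc}$. Along a subsequence, $s_j\to s$ and $\varphi_j\to\varphi$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. In particular, $\int_{K_0}\abs\varphi^2=1$.

On compact sets, $df_j\to df$ in the weak-$*$ topology of $L^\infty$, and hence $f_j^*\omega_{s_j}\to f^*\omega_s$ in the same sense. It follows that $\nabla^{f_j,s_j}\varphi_j\to\nabla^{f,s}\varphi$ as distributions, so $\nabla^{f,s}\varphi=0$. If $n$ is even, this is the assertion with $t=\frac12$. If $n$ is odd, we take a non-zero component of $\varphi$ with respect to $E=\Sigma\oplus\Sigma$.
\end{proof}


\section{Proof of Main Theorem}\label{sec:Proof}

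\subsection{Local isometry}

The pointwise part of the following argument goes back to \cite{Llarull,Listing}. For Lipschitz maps one also has to exclude folds. The use of the volume elements for this purpose is taken from \cite{CHS}, see also \cite{Baer}.

\begin{proposition}\label{LocalIsometry}
Under the assumptions of the Main Theorem, $\lambda:=\frac{\scal_g}{n(n-1)}$ is a positive constant and $f\colon(N,\lambda g)\to\sphere^n$ is a smooth local isometry.
\end{proposition}

\begin{proof}
Let $t$ and the parallel section $\varphi$ be given by Proposition \ref{ParallelSpinor}. The length of $\varphi$ is constant, say $\abs\varphi=1$. In a local trivialization we have $d\varphi=-\omega\varphi$, where $\omega$ is the sum of a smooth form and the pullback of a smooth form along $f$. Thus $\varphi$ is locally Lipschitz. Pullback along Lipschitz maps commutes with the distributional exterior derivative, so $d\omega$ is locally bounded and
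\[
0=dd\varphi=-(d\omega+\omega\wedge\omega)\varphi.
\]
In other words, the curvature annihilates $\varphi$ almost everywhere.

Consider a point where this identity and \eqref{eq:MainHyp} hold. Choose orthonormal bases with $df(e_i)=\mu_i\bar e_i$ and $\mu_i\geq0$, where $(e_i)$ is positively oriented. The endomorphisms $T_i:=e_i\otimes c(\bar e_i)$ are commuting self-adjoint involutions. By \eqref{eq:CurvSphere},
\[
R^{\Sigma N}(e_i,e_j)\varphi=2t(1-t)\mu_i\mu_j\left(\id\otimes c(\bar e_i)c(\bar e_j)\right)\varphi\qquad\text{for }i\neq j.
\]
Using the identity $\sum_je_j\cdot R^{\Sigma N}(e_i,e_j)=-\frac12\Ric(e_i)$ of Clifford multiplications, we get
\begin{equation}\label{eq:Ricci}
\Ric(e_i)\cdot\varphi=e_i\cdot\sum_{j\neq i}v_{ij},\qquad\text{where }v_{ij}:=4t(1-t)\mu_i\mu_jT_iT_j\varphi.
\end{equation}
Multiplying with $e_i$ and summing over $i$ gives $n(n-1)\lambda\varphi=\sum_{i\neq j}v_{ij}$. By \eqref{eq:MainHyp}, each of the $n(n-1)$ vectors $v_{ij}$ has length at most $\lambda$. Consequently,
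\begin{equation}\label{eq:Equality}
v_{ij}=\lambda\varphi\qquad\text{for all }i\neq j.
\end{equation}
Now \eqref{eq:Ricci} shows that $\Ric=(n-1)\lambda g$ almost everywhere, and hence everywhere. By Schur's lemma, $\lambda$ is constant. The image of $f$ contains an open set because the degree is non-zero. So $df$ has full rank on a set of positive measure, and $\lambda>0$.

Taking lengths in \eqref{eq:Equality} and using $\mu_i\mu_j\leq\lambda$, we find $t=\frac12$ and $\mu_i\mu_j=\lambda$ for $i\neq j$. As $n\geq3$, all $\mu_i$ equal $\sqrt\lambda$. After rescaling $g$, we may assume that $\lambda=1$. Then, almost everywhere, $df$ is an isometry and
\[
T_1\varphi=\cdots=T_n\varphi.
\]

Next, we show that $\sigma:=\det df\in\{\pm1\}$ is constant almost everywhere. We have $T_1\cdots T_n=\sigma\Upsilon$, where $\Upsilon$ is the tensor product of the Clifford volume elements of $N$ and $\sphere^n$. The endomorphism $\Upsilon$ depends continuously on the point of $N$. If $n$ is even, then $T_1\cdots T_n\varphi=\varphi$. So $\sigma$ agrees almost everywhere with the continuous function $\ip{\Upsilon\varphi}{\varphi}$, and it is constant.

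If $n$ is odd, then $\Upsilon$ is a constant scalar $\pm1$, and $T_i\varphi=T_1\cdots T_n\varphi=\sigma\Upsilon\varphi$. For $j\neq i$, the endomorphism $e_i\otimes c(\bar e_j)$ anticommutes with $T_i$, so it maps $\varphi$ to a vector orthogonal to $\varphi$. Hence
\[
\ip{(X\otimes c(Y))\varphi}{\varphi}=\Upsilon\sigma\ip{df(X)}{Y}
\]
for all tangent vectors $X$ and $Y$. It follows that $\sigma\,df$ agrees almost everywhere with a locally Lipschitz $\R^{n+1}$-valued one-form $I$, which is isometric at every point. In local coordinates, $\partial_af=\sigma I_a$. Choose Lipschitz $\R^{n+1}$-valued functions $I^a$ with $\ip{I^a}{I_b}=\delta^a_b$. For every compactly supported Lipschitz $\R^{n+1}$-valued function $\zeta$ in the chart,
\[
\int\ip{\partial_af}{\partial_b\zeta}\,dx=\int\ip{\partial_bf}{\partial_a\zeta}\,dx.
\]
Given $b$, choose $a\neq b$ and insert $\zeta=\eta I^a$ for a test function $\eta$. This yields
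\[
\int\sigma\,\partial_b\eta\,dx=\int\sigma\eta\left(\ip{I_b}{\partial_aI^a}-\ip{I_a}{\partial_bI^a}\right)dx.
\]
Thus $\sigma$ has locally bounded distributional derivatives. It has a continuous representative and is again constant.

Finally, smoothness follows as in Reshetnyak's rigidity theorem, compare \cite{KMS}. Let $z$ be a coordinate function of $\R^{n+1}$, restricted to $\sphere^n$, so that $d{*dz}=-nz\vol_{\sphere^n}$. Almost everywhere we have $*d(z\circ f)=\sigma f^*(*dz)$. As $\sigma$ is constant,
\[
d{*d(z\circ f)}=\sigma f^*(d{*dz})=-n\,(z\circ f)\vol_N
\]
in the sense of distributions. By elliptic regularity, $f$ is smooth.
\end{proof}

\subsection{Global isometry}

The local isometry $f$ need not be proper, and we have to exclude branching along the singular set. This is a second use of $p$-completeness.

\begin{proposition}\label{GlobalIsometry}
Let $N$ be a connected Riemannian manifold of dimension $n\geq3$ that is $p$-complete for some $2<p<3$, and let $f\colon N\to\sphere^n$ be a local isometry. Then $f$ is injective, $f(N)=\sphere^n\setminus L(f)$ and $\dim_\Haus L(f)\leq n-p$.
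\end{proposition}

\begin{proof}
Choose functions $\chi_j$ as in Definition \ref{pComplete} for $\varepsilon=1/j$ and an exhaustion of $N$ by compact sets. The functions $b_j:=(\abs{d\chi_j}-1/j)_+$ tend to zero in $L^p(N)$.

Suppose that $f(x_0)=f(x_1)$. Let $\gamma\colon[0,2\pi]\to N$ be a smooth path from $x_0$ to $x_1$ that is constant near its endpoints. Since $\sphere^n$ is simply connected, there is a smooth map $H\colon\C\to\sphere^n$ with $H(e^{it})=f(\gamma(t))$. For a rotation $\rho\in{\rm SO}(n+1)$ close to the identity, the loop $\rho\circ f\circ\gamma$ lifts to a path $\gamma_\rho$ in $N$ such that $\gamma_\rho\to\gamma$ uniformly as $\rho\to\id$. We show that $\gamma_\rho$ is closed for almost every such $\rho$. This implies $x_0=x_1$.

Let $D_R\subset\C$ be the open disk of radius $R$ centered at $1$, and put
\[
I_j(\rho):=\int_{D_3}\ \sum_{x\in f^{-1}(\rho H(\zeta))}b_j(x)^p\,d\zeta.
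\]
For fixed $\zeta$, the point $\rho H(\zeta)$ is uniformly distributed on $\sphere^n$ with respect to the Haar probability measure. As $f$ is a local isometry, we obtain
\[
\int_{{\rm SO}(n+1)}I_j(\rho)\,d\rho=\frac{9\pi}{\vol(\sphere^n)}\int_Nb_j^p\to0.
\]
By Fatou's lemma, $\liminf_jI_j(\rho)=0$ for almost every $\rho$. Fix such a $\rho$ close to the identity.

Lifts over connected sets are determined by one value. Hence there is a largest $R\in(0,3]$ such that $\rho\circ H$ has a lift $\widetilde H\colon D_R\to N$ with $\widetilde H(1)=\gamma_\rho(0)$. Since $\abs{d\widetilde H}=\abs{dH}$ is bounded on $D_R$,
\[
\norm{d(\chi_j\circ\widetilde H)}_{L^p(D_R)}\leq C\left(\tfrac1j+I_j(\rho)^{1/p}\right).
\]
For large $j$ we have $\chi_j(\widetilde H(1))=1$. Because $p>2$, Morrey's inequality on $D_R$ shows that $\chi_j\circ\widetilde H\geq\frac12$ for some $j$. So the Lipschitz map $\widetilde H$ takes values in the compact set $\supp\chi_j$. It therefore extends to the closed disk and then, by local inverses of $f$, to a lift over a larger disk. This forces $R=3$. The disk $D_3$ contains the unit circle, so $\gamma_\rho(t)=\widetilde H(e^{it})$ is closed. We have shown that $f$ is injective.

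We now identify $N$ with an open subset of $\sphere^n$ and put $Z:=\sphere^n\setminus N$. The functions $1-\chi_j\in C^\infty(\sphere^n)$ equal $1$ near $Z$. For large $j$ they vanish on a fixed open set, and their differentials tend to zero in $L^p$. By the Poincar\'e inequality, they tend to zero in $W^{1,p}(\sphere^n)$. Thus $Z$ has vanishing $p$-capacity. For $1<p<n$, such a set has Hausdorff dimension at most $n-p$, see \cite[Section 4.7]{EvansGariepy}. In particular $Z$ has no interior points, so it is the topological boundary of $N$ in $\sphere^n$, which is $L(f)$.
\end{proof}

\begin{lemma}\label{PathMetric}
Let $X$ be a closed connected Riemannian $n$-manifold and let $Z\subset X$ be closed with $\Haus^{n-1}(Z)=0$. Then the path metric of $X\setminus Z$ is the restriction of the metric of $X$.
\end{lemma}

\begin{proof}
Let $x\in X\setminus Z$. Away from $x$ and its cut locus, the radial projection to the unit sphere of $T_xX$ is smooth, so it maps $Z$ to a null set. Hence a dense set of points is joined to $x$ by minimizing geodesics that avoid $Z$. The claim follows by continuity.
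\end{proof}

\begin{proof}[Proof of the Main Theorem]
We may assume that $3-\frac2n<p<3$, and then $p>2$. By Proposition \ref{LocalIsometry}, the map $f\colon(N,\lambda g)\to\sphere^n$ is a smooth local isometry. By Proposition \ref{GlobalIsometry}, it is an isometry onto $\sphere^n\setminus L(f)$, and $\Haus^{n-1}(L(f))=0$. Lemma \ref{PathMetric} identifies the metric completion with $\sphere^n$. Finally, $\scal_g\geq n(n-1)$ implies $\lambda\geq1$, and $\abs{\Lambda^2df}\leq1$ implies $\lambda\leq1$.
\end{proof}

\subsection{The corollaries}

\begin{lemma}\label{VolumeCriterion}
Let $X$ be a compact metric space and let $S\subset X$ be closed. Assume that $N=X\setminus S$ is a manifold with a Riemannian metric $g$ such that the inclusion $(N,g)\to X$ is locally $\Lambda$-Lipschitz, and that $\vol_g(B_r(x)\cap N)\leq Cr^k$ for all $x\in S$ and $0<r<r_0$. If $1\leq p<k$ and $\Haus^{k-p}(S)=0$, then $(N,g)$ is $p$-complete.
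\end{lemma}

\begin{proof}
We may assume that $S\neq\emptyset$. Let $K\subset N$ be compact. Cover $S$ by finitely many open balls $B_{r_i}(x_i)$ with $x_i\in S$ and $3r_i<r_0$, such that the balls $B_{3r_i}(x_i)$ miss $K$ and $\sum_ir_i^{k-p}$ is as small as we like. The Lipschitz function
\[
\chi:=\min_i\min\left\{1,\left(r_i^{-1}\dist(\cdot,x_i)-1\right)_+\right\}
\]
has compact support in $N$ and equals $1$ on $K$. It satisfies
\[
\int_N\abs{d\chi}^p\leq\sum_i\Lambda^pr_i^{-p}\vol_g(B_{3r_i}(x_i)\cap N)\leq3^kC\Lambda^p\sum_ir_i^{k-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorIsolated}]
By Lemma \ref{VolumeCriterion}, the manifold $N$ is $p$-complete for all $1\leq p<k$. The limit set of $f\vert_N$ is the finite set $\{f(x_1),\ldots,f(x_\ell)\}$. Hence the Main Theorem applies with condition \ref{CondA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorHausdorff}]
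Choose $p\in(3-\frac2n,3)$ with $\dim_\Haus S<n-p$. Lemma \ref{VolumeCriterion} with $k=n$ shows that $N$ is $p$-complete. The function $\abs{df}$ is bounded, and $L(f\vert_N)=f(S)$ because $N$ is dense in $X$.

If $X$ is a manifold, extension by zero maps $H^1_0(N)$ boundedly to $H^1(X)$. If $X$ is a simplicial complex, it maps $H^1_0(N)$ boundedly to the $H^1$-space of each of the finitely many open $n$-simplices, and these cover $N$ up to a null set. In both cases, the Rellich-Kondrachov theorem gives condition \ref{CondB}, and the Main Theorem applies.

If $X$ is a manifold, Lemma \ref{PathMetric} shows that the path metric of $(N,g)$ is bi-Lipschitz equivalent to the restriction of the metric of $X$. Passing to completions proves the last assertion.
\end{proof}

\subsection{Sharpness}

The warping function in the first example is that of Gromov's extremal torical band \cite{Gromov}. Its relation to the exponent $3-\frac2n$ was pointed out in \cite{BiZhu}.

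\begin{example}\label{Sharpness}
Let $n\geq3$ and $p=3-\frac2n$. On $N=(-\frac\pi n,\frac\pi n)\times\sphere^{n-1}$, consider
\[
g=dt^2+\rho(t)^2g_{\sphere^{n-1}},\qquad\rho(t)=\tfrac n2\cos^{2/n}\left(\tfrac{nt}2\right).
\]
Since $\rho'/\rho=-\tan(\frac{nt}2)$, the formula for warped products gives
\[
\scal_g=n(n-1)+(n-1)(n-2)\rho^{-2}>n(n-1).
\]
The map $f(t,x)=\left(\cos(\frac{nt}2)x,\sin(\frac{nt}2)\right)$ is a diffeomorphism onto the complement of the two poles of $\sphere^n$. The singular values of $df$ are $\frac n2$, with multiplicity one, and $\frac2n\cos^{1-2/n}(\frac{nt}2)\leq\frac2n$. Thus $f$ is Lipschitz, area non-increasing and of non-zero degree, and \ref{CondA} holds.

The metric completion of $N$ adds two points. In terms of the distance $r=\frac\pi n-\abs t$ to these points, the volume density is comparable to $r^{p-1}$. So balls of radius $r$ around them have volume $O(r^p)$. The cutoff function that rises linearly in $\log r$ from $0$ at $r=\delta^2$ to $1$ at $r=\delta$ satisfies
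\[
\int_N\abs{d\chi}^p\leq C\abs{\log\delta}^{1-p}\to0\qquad\text{as }\delta\to0.
\]
Hence $N$ is $p$-complete. As $p>2$, Hardy's inequality for the weight $r^{p-1}$ gives $\int_Nr^{-2}u^2\leq C\norm u_{H^1}^2$ on $H^1_0(N)$. Together with the Rellich-Kondrachov theorem on compact subsets, this shows that \ref{CondB} holds as well.

The scalar curvature of $g$ is not constant. Therefore the Main Theorem fails for $p=3-\frac2n$, and Corollary \ref{CorIsolated} fails for $k=3-\frac2n$.
\end{example}

\begin{example}\label{Torpedo}
Let $g=dt^2+\rho(t)^2g_{\sphere^{n-1}}$ be a torpedo metric on $\R^n$, that is, a rotationally symmetric metric of positive scalar curvature with a cylindrical end. We scale it so that $\scal_g\geq n(n-1)$. It is complete, and hence $p$-complete for all $p$. For $y\in\sphere^n$ and small $\delta>0$, the map $f(t,x)=\exp_y(\delta\tanh(t)\,x)$ is a $1$-Lipschitz diffeomorphism onto $B_\delta(y)$. So $\deg(f,y)=\pm1$ and \eqref{eq:MainHyp} holds, but $f$ is not a homothety. Thus the Main Theorem fails if neither \ref{CondA} nor \ref{CondB} is assumed.
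\end{example}


\end{document}
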